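\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\re}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Fn}{\quad\rule{2mm}{2mm}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{center}
{\LARGE\bf Nonlinear Diffusion and the Formation of}\\[3mm]
{\LARGE\bf Sharp Contours in Several Dimensions}\\[8mm]
\textsc{Abstract}
\end{center}

\noindent The degenerate parabolic equation
\[
u_t=(1+|Du|^2)^{\frac12-\alpha}\,\operatorname{div}\frac{Du}{\sqrt{1+|Du|^2}},\qquad \alpha>0,
\]
which includes the Beltrami flow of image processing, is studied with the infinite-gradient free boundary condition of Barenblatt and V\'azquez. They proved contour enhancement for monotone fronts in one dimension. Here it is proved for images of arbitrary shape in every dimension $N\ge2$: for all but countably many values of a brightness threshold, a compactly supported image converges to a black-and-white one. This follows from a uniform estimate with rate $t^{-1/\max\{1,2\alpha\}}$, and in the plane the exponent is optimal for every $\alpha>0$. Exceptional images exist: Enneper's minimal surface gives a junction that stays grey forever. Finally, steep fronts around mean convex contours do not follow the one-dimensional law. They have width $t^{-1/(2\alpha-1)}$ and an explicit profile if $\alpha>1/2$, and they close in finite time otherwise.

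\section{\textsf{Introduction. The model for general images}}

The subject of this paper is the large-time behaviour of a family of diffusion equations that are used to sharpen edges. An {\sl image} is a function $u(x)$ with values in $[0,1]$. We call the sets $\{u=0\}$, $\{u=1\}$ and $\{0<u<1\}$ black, white and grey. In applications $x\in\re^2$, but we allow $x\in\re^N$. {\sl Contour enhancement} means that the grey set collapses, as time advances, onto a contour that separates black from white.

The use of nonlinear diffusion for this purpose goes back to Perona and Malik \cite{PM}, whose equation runs backward at large gradients. The equations considered here are forward parabolic:
\begin{equation}\label{eq}
u_t=\frac{1}{(1+|Du|^2)^{\alpha}}\left(\Delta u-\frac{D^2u\,Du\cdot Du}{1+|Du|^2}\right).
\end{equation}
The value $\alpha=0$ gives the curvature model of Malladi and Sethian \cite{MS}, and $\alpha=1$ gives the Beltrami flow of Sochen, Kimmel and Malladi \cite{SKM}.

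A mechanism by which such an equation can steepen an edge was found by Barenblatt \cite{B} and made rigorous by Barenblatt and V\'azquez \cite{BV}. The equation is imposed only in the grey set, and the gradient is required to be infinite on the boundary of that set. This is a free boundary problem, in which black and white advance into the grey region. Both papers start from the planar equation and then discard the derivatives along the edge. Their results therefore concern one monotone front on a line, and \cite{BV} lists even non-monotone fronts as an open question. Discontinuous solutions of one-dimensional equations with this kind of degeneracy are studied in \cite{BDP,DKS}. We know of no earlier proof that the model enhances a general two-dimensional image. We give such a proof below, with the optimal rate.

\section{\textsf{Straight fronts and curved contours}}

For a monotone front on a line one can exchange the roles of $x$ and $u$, which leads to a Dirichlet problem of porous medium type. In this way \cite{BV} shows that the grey interval shrinks to a point for every $\alpha>-1/2$. Its length is of order $t^{-1/2\alpha}$ if $\alpha>0$, is exponentially small if $\alpha=0$, and vanishes in finite time if $\alpha<0$.

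There are two obstacles in the plane. The first is curvature. Describe a thin grey layer around a curve of curvature $\kappa$ by the normal distance $\rho$, as a function of the grey level $z$. Formally, (\ref{eq}) becomes
\begin{equation}\label{formal}
\rho_t\approx|\rho_z|^{2\alpha}(\rho_{zz}-\kappa).
\end{equation}
The one-dimensional reduction keeps $\rho_{zz}$ and drops $\kappa$. But $\rho_{zz}$ becomes small as the layer gets thinner, and $\kappa$ does not. The second obstacle is that a general image has extrema, saddles and edges that meet, so there is no direction in which the variables can be exchanged.

We deal with both by evolving a whole ordered family of images at once, as the level sets of one function $\phi(x,z,t)$. A black-and-white image corresponds to a vertical level set, so enhancement amounts to the decay of $\phi_z$. Throughout the paper
\[
\alpha>0,\qquad \beta=2\alpha,\qquad m=\max\{1,2\alpha\}.
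\]
Our main result, Theorem \ref{thm.main}, is the estimate $|\phi_z|\le Ct^{-1/m}$ for all Lipschitz data with bounded support. It implies convergence to a sharp contour for all but countably many members of the family. Section \ref{sect-per} treats images on a rectangle, including non-monotone fronts on an interval. Section \ref{sect-opt} shows that in the plane neither the exponent nor the exceptional set can be improved away. Section \ref{sect-curv} finds the exact behaviour of steep curved fronts, which is governed by the term $\kappa$ in (\ref{formal}).

The level set method is due, in its rigorous form, to Chen, Giga and Goto \cite{CGG} and to Evans and Spruck \cite{ES}. Large-time convergence for level set flows with Neumann conditions is proved in \cite{GOS,JKMT} for equations whose mobility does not vanish. Our main estimate uses Bernstein's method with a multiplier, as in \cite{Ko,EH,JKMT}. In those works the multiplier serves to bound the full gradient. Here the bound on the full gradient is used to force the decay of one of its components.

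\section{\textsf{Formulation as a geometric flow}}

\subsection{Basic free boundary problem}

Let $u_0$ be a continuous image. A {\sl classical solution} is a continuous function $u:\re^N\times[0,T)\to[0,1]$ with $u(\cdot,0)=u_0$ whose grey set $\mathcal G=\{0<u<1\}$ has the following properties.

(i) $u$ is smooth and solves (\ref{eq}) in $\mathcal G\cap\{t>0\}$.

(ii) If $(x_0,t_0)\in\pa\mathcal G$ and $0<t_0<T$, then
\[
\limsup_{x\to x_0}\frac{|u(x,t_0)-u(x_0,t_0)|}{|x-x_0|}=\infty .
\]

(iii) The slice of $\overline{\mathcal G}$ at $t=0$ is the closure of $\{0<u_0<1\}$.

\noindent For $N=1$ this includes the solutions of Type II of \cite{BV}.

Let $V$ be the velocity of a hypersurface in the direction of its unit normal $n$, and let $Hn$ be its mean curvature vector. Equation (\ref{eq}) says that the graph $z=u(x,t)$ moves by
\begin{equation}\label{geo}
V=|n_z|^\beta H,
\end{equation}
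and (ii) says that it meets the planes $z=0$ and $z=1$ at right angles. Accordingly, functions and sets given for $0\le z\le1$ will always be extended so as to be even and $2$-periodic in $z$.

\subsection{Level set formulation}

We write $X=(x,z)$, and from now on $D$ is the gradient in $X$. The level set form of (\ref{geo}) is
\begin{equation}\label{ls}
\phi_t=F(D\phi,D^2\phi),\qquad F(p,M)=\Big(\frac{|p_z|}{|p|}\Big)^{\beta}\Big(\tr M-\frac{Mp\cdot p}{|p|^2}\Big).
\end{equation}
It is understood in the viscosity sense. Thus $v$ is a subsolution if
\begin{equation}\label{sub}
\psi_t\le F^*(D\psi,D^2\psi)
\end{equation}
at every local maximum of $v-\psi$ with $\psi$ smooth, where $F^*$ is the upper semicontinuous envelope of $F$. Note that $F^*(p,M)\ge0$ whenever $p_z=0$, including $p=0$.

The function $F$ is geometric, degenerate elliptic, continuous for $p\ne0$, and satisfies $|F(p,M)|\le N|M|$. The following known facts therefore apply; see \cite{CGG,GGIS,Gi}.

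(A) Let $v$ be an upper semicontinuous subsolution and $w$ a lower semicontinuous supersolution in $\re^{N+1}\times[0,T)$, both of at most linear growth. If $v(\cdot,0)\le\phi_0\le w(\cdot,0)$ for some Lipschitz function $\phi_0$, then $v\le w$.

(B) Every Lipschitz $\phi_0$ gives rise to a unique global solution $\phi$ which is uniformly continuous on bounded time intervals. It keeps the Lipschitz constant of $\phi_0$, and those symmetries of $\phi_0$ that preserve the equation. If $\Theta$ is Lipschitz and monotone, then $\Theta(\phi)$ is also a solution.

(C) At points where $D\psi=0$, it is enough to use test functions with $D^2\psi=0$; see \cite{BG} and \cite[Chapter 2]{Gi}.

\begin{lemma}\label{lem.env}
The function $\max_z\phi(x,z,t)$ is nonincreasing in $t$, and $\min_z\phi(x,z,t)$ is nondecreasing in $t$.
\end{lemma}

\noindent{\sl Proof.} A Lipschitz function of $x$ alone is a stationary solution, because every test function has $\psi_z=\psi_t=0$ at a contact point. Now apply (A) from any starting time. \Fn

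\medskip

Let $\phi_0$ be Lipschitz and nonincreasing in $z\in[0,1]$. For each level $\lambda$ we set
\[
\underline u^\lambda(x,t)=|\{z\in[0,1]:\phi>\lambda\}|,\qquad
\overline u^\lambda(x,t)=|\{z\in[0,1]:\phi\ge\lambda\}| .
\]
A {\sl solution at level $\lambda$} is any function $u$ with $\underline u^\lambda\le u\le\overline u^\lambda$. Our results hold for all such functions. For all but countably many $\lambda$ the set $\{\phi=\lambda\}$ has measure zero, and then the solution is unique almost everywhere.

We call $\phi_0$ {\sl admissible} if it is Lipschitz, nonnegative, nonincreasing in $z\in[0,1]$, and vanishes for large $|x|$. We then consider the levels $\lambda>0$. There are two basic examples.

{\sl Thresholding.} If $f\ge0$ is Lipschitz with compact support, then $\phi_0=(f(x)-z)_+$ is admissible. It describes the images
\begin{equation}\label{thr}
u_0^\lambda=\min\{1,(f-\lambda)_+\},\qquad\lambda>0 .
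\end{equation}

{\sl A given image.} If $u_0\not\equiv0$ is continuous with compact support, we take $\lambda=1$ and
\begin{equation}\label{given}
\phi_0(X)=\big(1+\dist(X,\{u_0<z\le1\})-\dist(X,\{0\le z<u_0\})\big)_+ .
\end{equation}

\subsection{Barriers}

As in \cite{BSS}, we compare $\phi$ with characteristic functions. A closed set $S\subset\re^{N+1}\times[0,T)$ is a {\sl barrier} if (\ref{sub}) holds whenever the restriction of a smooth $\psi$ to $S$ has a local minimum at a point $P\in S$ with $t>0$. We write $S_t$ for the slice at time $t$.

\begin{lemma}\label{lem.bar}
Let $S$ be a barrier. If $\phi_0\le\lambda$ on $S_0$, then $\phi\le\lambda$ on $S$. The same is true with $\ge$ in place of $\le$.
\end{lemma}

\noindent{\sl Proof.} The function $\chi_S$ is a subsolution. Let $\Theta\ge0$ be Lipschitz and nonincreasing, equal to $1$ up to $\lambda$ and to $0$ from $\lambda+\delta$ on. By (A) and (B), $\chi_S\le\Theta(\phi)$. Let $\delta\to0$. For the second statement use $-\phi$. \Fn

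\begin{lemma}\label{lem.crit}
Suppose that $\psi|_S$ has a local minimum at $P$. Then {\rm(\ref{sub})} holds at $P$ in each of the following cases.

{\rm(a)} $\psi_z(P)=\psi_t(P)=0$. This happens if $S$ contains a fixed vertical segment centred at $P$ for all nearby times, or a moving $C^1$ hypersurface through $P$ with $n_z=V=0$ at $P$.

{\rm(b)} $S$ contains a moving $C^2$ hypersurface through $P$, and at $P$ either {\rm(\ref{geo})} holds, or $V\ge|n_z|^\beta H$ and $S$ contains a segment that leaves $P$ in a spatial direction $e$ with $e\cdot n>0$.
\end{lemma}

\noindent{\sl Proof.} Case (a) is clear, since $F^*\ge0$ for $p_z=0$. In case (b), the conditions for a minimum along the hypersurface give, for some real $\mu$,
\[
D\psi=\mu n,\qquad \psi_t=-\mu V,\qquad \Delta\psi-D^2\psi\,n\cdot n\ge-\mu H .
\]
If $S$ contains the segment, then $\mu\ge0$. Under either assumption $\psi_t\le-\mu|n_z|^\beta H$, and (\ref{sub}) follows. \Fn

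\subsection{Classical solutions are solutions}

\begin{theorem}\label{thm.cons}
Let $\phi_0$ be Lipschitz and nonincreasing in $z\in[0,1]$, and let $u$ be a classical solution. If $\underline u^\lambda\le u\le\overline u^\lambda$ at $t=0$, then the same holds for $0<t<T$.
\end{theorem}

\noindent{\sl Proof.} Let $S$ be the closure of $\{0\le z<u(x,t)\}$. By (iii), $S_0$ is the closure of $\{0\le z<u_0\}$, so $\phi_0\ge\lambda$ on $S_0$. We show that $S$ is a barrier. A point of $S$ with $0<z<1$ is either interior or lies on the smooth graph, so Lemma \ref{lem.crit} applies there.

Suppose now that $\psi|_S$ has a local minimum at a point $P$ of height $z_0\in\{0,1\}$. We may assume that the minimum is strict. For small $\sigma>0$, the function $\psi_\sigma=\psi-\sigma|z-z_0|$ has a local minimum on $S$ at a point $P_\sigma$, and $P_\sigma\to P$. We claim that $P_\sigma$ is not at height $z_0$. If $P_\sigma=(x,z_0,t)$, then $S$ contains points $(x_j,z_0\pm h_j,t)$ with $h_j\downarrow0$ and $|x_j-x|=o(h_j)$. Indeed, if $u(x,t)>0$ we take $x_j=x$. Otherwise $z_0=0$ and $(x,t)\in\pa\mathcal G$, and we use (ii) with $h_j=u(x_j,t)$. The mean of the values of $\psi_\sigma$ at these two points is $\psi_\sigma(P_\sigma)-\sigma h_j+o(h_j)$, which contradicts minimality. Hence $\psi_\sigma$ is smooth near $P_\sigma$ and satisfies (\ref{sub}) there. Letting $\sigma\to0$ gives (\ref{sub}) at $P$.

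Lemma \ref{lem.bar} now gives $u\le\overline u^\lambda$. For the other inequality, apply this result to $1-u$ and $-\phi(x,1-z,t)$. \Fn

\section{\textsf{Formation of sharp contours}}\label{sect-main}

We come to the main result. No assumption is made on the shape, the topology or the steepness of the images.

\begin{theorem}\label{thm.main}
Let $N\ge2$ and $\alpha>0$. Let $\phi_0$ be admissible, with Lipschitz constant $L$, and zero for $|x|\ge R$. There are a constant $C=C(N,\alpha)$ and an $L$-Lipschitz function $\phi_\infty(x)$ such that, for all $t\ge0$,
\begin{equation}\label{main}
\|\phi_z(t)\|_\infty\le\omega(t),\qquad \|\phi(t)-\phi_\infty\|_\infty\le\omega(t),
\end{equation}
where
\[
\omega(t)=CL\,(1+t/R^2)^{-1/m},\qquad m=\max\{1,2\alpha\}.
\]
\end{theorem}

To express this in terms of images, put
\[
E_\lambda=\{\phi_\infty>\lambda\},\qquad
\Omega_\lambda(t)=\{|x|\le R:\ |\phi_\infty(x)-\lambda|\le\omega(t)\}.
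\]

\begin{corollary}\label{cor.main}
Every solution $u$ at a level $\lambda>0$ satisfies $u(\cdot,t)=\chi_{E_\lambda}$ outside $\Omega_\lambda(t)$. Moreover:

{\rm(i)} For all but countably many $\lambda$, the compact sets $\Omega_\lambda(t)$ decrease to the contour $\pa E_\lambda$, which has measure zero. Thus $u(\cdot,t)\to\chi_{E_\lambda}$ in $L^1$, and outside any neighbourhood of the contour the limit is reached in finite time.

{\rm(ii)} For almost every $\lambda$, the contour has finite $(N-1)$-dimensional measure and $|\Omega_\lambda(t)|\le C_\lambda t^{-1/m}$ for all $t>0$.

{\rm(iii)} $\displaystyle\int_0^\infty|\Omega_\lambda(t)|\,d\lambda\le2|B_R|\,\omega(t)$.
\end{corollary}

In particular, for every $f$ as in (\ref{thr}), all but countably many thresholds produce an image that becomes black and white. The proof occupies the rest of the section.

\subsection{Regularized problem}

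We work on a flat $N$-dimensional torus $\T$, with any $N\ge1$. Let $\phi_0\ge0$ have Lipschitz constant $1/2$ and vanish on $Z\times[0,1]$, where $Z\subset\T$ is open. By Lemma \ref{lem.env}, $\phi$ vanishes there for all times.

For $0<\ve<1$ we use the regularization of \cite{ES}, with a regularized mobility:
\[
W=\sqrt{|D\phi|^2+\ve^2},\quad \nu=\frac{D\phi}{W},\quad g^{ij}=\delta_{ij}-\nu_i\nu_j,\quad a=(\nu_z^2+\ve^2)^{\beta/2}.
\]
Indices run over all $N+1$ variables, and repeated indices are summed. This regularization destroys the property $\phi=0$ over $Z$. To compensate, we add an absorption term. Fix a smooth function $\zeta(x)\ge0$ supported in $Z$, and let $\phi^\ve$ solve
\begin{equation}\label{reg}
\phi_t=a\,g^{ij}\phi_{ij}-\zeta(x)\phi .
\end{equation}
The initial datum is $\phi_0$ smoothed by the heat flow for time $\ve$. The superscript $\ve$ is omitted in the computations.

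Put $q=\log W$ and $h=g^{ij}\phi_{ij}/W$, and let $a'$ be the derivative of $a$ with respect to $\nu_z$. Since $\pa\nu_i/\pa\phi_l=g^{il}/W$ and $W_i=\nu_j\phi_{ij}$, the linearization of $\phi_t-ag^{ij}\phi_{ij}$ is
\begin{equation}\label{lin}
\LL v=v_t-a\,g^{ij}v_{ij}+2a\,g^{ij}q_iv_j-a'h\,g^{zj}v_j .
\end{equation}
Differentiating (\ref{reg}) gives $\LL\phi_k=-\zeta\phi_k-\zeta_k\phi$. In particular,
\begin{equation}\label{Lz}
\LL\phi_z=-\zeta\phi_z .
\end{equation}
The Hessian of $W$ as a function of $D\phi$ is $g^{kl}/W$. Hence, on a time interval $[0,T]$,
\begin{equation}\label{LW}
\LL W=\nu_k\LL\phi_k-aW\Lambda^2\le e_\ve-aW\Lambda^2,
\end{equation}
where
\[
\Lambda^2=\frac{g^{ij}g^{kl}\phi_{ik}\phi_{jl}}{W^2}\ge\frac{h^2}{N+1},\qquad
e_\ve=\sup_{t\le T}\|\phi^\ve D\zeta\|_\infty .
\]

The maximum principle gives $0\le\phi^\ve\le\max\phi_0$ and
\begin{equation}\label{Wb}
W\le\sqrt{1/4+\ve^2}+Te_\ve .
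\end{equation}
For fixed $\ve$ the equation is therefore uniformly parabolic along the solution, and it has a global smooth solution by the classical theory \cite[Chapter XII]{Li}. By symmetry, $\phi^\ve_z=0$ at $z=0$ and $z=1$.

\begin{lemma}\label{lem.conv}
As $\ve\to0$, we have $\phi^\ve\to\phi$ uniformly for $0\le t\le T$, and $e_\ve\to0$. In particular, $W\le1$ for small $\ve$.
\end{lemma}

\noindent{\sl Proof.} The functions $\phi^\ve$ are uniformly Lipschitz in $X$ by (\ref{Wb}). The coefficients of (\ref{reg}) are uniformly bounded, so comparison with paraboloids gives equicontinuity in $t$. Let $\phi^*\ge0$ be the uniform limit of a subsequence. The operators $ag^{ij}M_{ij}$ converge to $F(p,M)$ locally uniformly for $p\ne0$, and they are bounded by $C|M|$. Since $\zeta\phi^\ve\ge0$, it follows from (C) that $\phi^*$ is a subsolution of (\ref{ls}). Hence $0\le\phi^*\le\phi$, and $\phi^*$ vanishes over $Z$. Along the subsequence we then have $e_\ve\to0$ and $\zeta\phi^\ve\to0$ uniformly. So $\phi^*$ is also a supersolution, and $\phi^*=\phi$. \Fn

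\medskip

By (\ref{Lz}), the inequality $\phi_z\le0$ in $0<z<1$ is preserved in time. Thus the sets that define $\underline u^\lambda$ and $\overline u^\lambda$ remain subgraphs.

\subsection{The basic inequality}

Let $\eta$ be smooth on $\T\times[0,1]$ with $0\le\eta\le1$, and let $0<\theta\le1$. We consider
\[
B=W^m(1+\theta\eta),\qquad C_0=1+(N+1)\beta^2/4 .
\]

\begin{lemma}\label{lem.B}
At every point where $W\le1$ and $\nu_z\ne0$,
\begin{equation}\label{LB}
\LL B\le-\theta\,aW^m\Big\{g^{ij}\eta_{ij}-C_0\theta\Big(|D\eta|+\frac{|\eta_z|}{|\nu_z|}\Big)^2\Big\}+2me_\ve .
\end{equation}
\end{lemma}

\noindent{\sl Proof.} Write $\langle v,w\rangle=g^{ij}v_iw_j$ for functions $v$ and $w$. From (\ref{LW}),
\[
\LL W^m\le-aW^m\big(m\Lambda^2+m(m-1)\langle q,q\rangle\big)+me_\ve .
\]
We compute $\LL\eta$ from (\ref{lin}) and use the rule $\LL(vw)=v\LL w+w\LL v-2a\langle v,w\rangle$. Since $1\le1+\theta\eta\le2$, we obtain
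\begin{align*}
\LL B\le2me_\ve-aW^m\Big\{&\theta g^{ij}\eta_{ij}+(m-1)\big[m\langle q,q\rangle+2\theta\langle q,\eta\rangle\big]\\
&+\Big[m\Lambda^2+\theta\frac{a'}{a}\,h\,g^{zj}\eta_j\Big]\Big\}.
\end{align*}
The first square bracket, multiplied by $m-1$, is at least $-\theta^2|D\eta|^2$. For the second bracket we use
\[
\Big|\frac{a'}{a}\Big|\le\frac{\beta}{|\nu_z|},\qquad g^{zj}\eta_j=\eta_z-\nu_z\,\nu\cdot D\eta .
\]
These give $|(a'/a)g^{zj}\eta_j|\le\beta J$, where $J=|D\eta|+|\eta_z|/|\nu_z|$. Since $|h|\le\sqrt{N+1}\,\Lambda$, the second bracket is at least $-(N+1)\beta^2\theta^2J^2/4$. \Fn

\medskip

The drift in (\ref{lin}) is singular where the mobility degenerates. The point of the lemma is that this singularity has no effect on a weight that depends only on $x$. The exponent $m$ is dictated by two requirements. The proof above needs $m\ge1$, and we need $m\ge\beta$ to obtain
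\begin{equation}\label{gain}
aW^m\ge|\nu_z|^mW^m=|\phi_z|^m .
\end{equation}

\subsection{Decay of the vertical derivative}

\begin{lemma}\label{lem.key}
Let $\phi_0$, $Z$, $\eta$ and $\theta$ be as above. Let $Z'\subset Z$ be compact, $\gamma>0$ and $0<k_*\le1$. Assume that for $x\notin Z'$ and all vectors $|\nu|\le1$,
\begin{equation}\label{hyp}
\Delta\eta-D^2\eta\,\nu\cdot\nu\ge2\gamma,\qquad C_0\theta\big(|D\eta|+|\eta_z|/k_*\big)^2\le\gamma .
\end{equation}
Put $k(t)=(1+m\theta\gamma t/4)^{-1/m}$. Then the solution of {\rm(\ref{ls})} satisfies $\|\phi_z(T)\|_\infty\le3k(T)$ for every $T$ such that $k(T)\ge k_*$.
\end{lemma}

\noindent{\sl Proof.} Let
\[
C_1=2^{\beta/2}\max\big\{(N+1)|D^2\eta|+C_0(|D\eta|+|\eta_z|/k_*)^2\big\},
\]
and choose $\zeta$ so that $\zeta\ge C_1+\gamma+1$ on $Z'$. Take $\ve$ so small that $W\le1$ on $[0,T]$. Then $0<B\le2$. For either choice of sign, we consider
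\[
Q=\pm\phi^\ve_z+k(t)(B-3)\qquad\text{on }\T\times[0,1]\times[0,T].
\]
We have $Q<0$ at $t=0$, and also at $z=0$ and $z=1$. Suppose that $Q$ reaches the value $0$. At a first such point we have $\LL Q\ge0$ and
\[
\pm\phi_z=k(3-B)\ge k,\qquad\text{hence}\quad|\nu_z|\ge k\ge k_* .
\]
Since $k'=-\theta\gamma k^{m+1}/4$, formula (\ref{Lz}) gives
\[
0\le\LL Q\le-\zeta k+\tfrac34\theta\gamma k^{m+1}+k\LL B .
\]

If $x\notin Z'$, then (\ref{LB}), (\ref{gain}) and (\ref{hyp}) give $\LL B\le-\theta\gamma k^m+2me_\ve$. Therefore
\[
0\le-\tfrac14\theta\gamma k_*^{m+1}+2me_\ve .
\]
If $x\in Z'$, then $\LL B\le C_1+2me_\ve$, and the choice of $\zeta$ gives $0\le-k_*+2me_\ve$.

Both inequalities are false for small $\ve$. Hence $Q<0$, so $|\phi_z^\ve|\le3k$. We conclude by Lemma \ref{lem.conv}. \Fn

\medskip

\noindent{\sl Proof of Theorem \ref{thm.main}.} After dividing by $2L$ we may assume that $L=1/2$. We regard $\phi_0$ as a function on $\T=\re^N/(6R\,\mathbb Z)^N$. By Lemma \ref{lem.env}, the periodic solution vanishes on $\T\setminus B_R$. Its restriction to $B_R$, extended by zero, is then a solution in the whole space, and so it equals $\phi$.

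Take $Z=\T\setminus\overline B_R$ and $Z'=\T\setminus B_{2R}$. Let $\eta=\eta(x)$ be equal to $|x|^2/(9R^2)$ in $B_{2R}$. In that ball,
\[
\Delta\eta-D^2\eta\,\nu\cdot\nu\ge\frac{2(N-1)}{9R^2},\qquad|D\eta|\le\frac4{9R},\qquad\eta_z=0 .
\]
Since $N\ge2$, condition (\ref{hyp}) holds with $\gamma=1/(9R^2)$, $\theta=1/(2C_0)$ and any $k_*$. This proves the first estimate in (\ref{main}).

It follows that $\max_z\phi-\min_z\phi\le\omega(t)$. By Lemma \ref{lem.env}, the maximum decreases and the minimum increases to a common limit $\phi_\infty(x)$. This limit lies between them at all times, which proves the second estimate. \Fn

\subsection{Passage from levels to images}

We now prove Corollary \ref{cor.main}. If $x\notin\Omega_\lambda(t)$, then $\phi(x,z,t)-\lambda$ has the strict sign of $\phi_\infty(x)-\lambda$ for every $z$. This gives the first statement.

Let $\mu$ be the image under $\phi_\infty$ of Lebesgue measure on $B_R$. Then
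\[
|\Omega_\lambda(t)|=\mu([\lambda-\omega(t),\lambda+\omega(t)]).
\]
The sets $\Omega_\lambda(t)$ decrease to $\{\phi_\infty=\lambda\}$. This set has measure zero unless $\lambda$ is an atom of $\mu$. It equals $\pa E_\lambda$ unless $\lambda$ is a local maximum value of $\phi_\infty$. Both kinds of exceptional values are countable, which proves (i). Statement (ii) follows from the coarea formula and from the fact that $\mu$ has a finite derivative almost everywhere. Statement (iii) is Fubini's theorem. \Fn

\section{\textsf{Images on a rectangle}}\label{sect-per}

An image on a rectangle with reflecting sides extends to a periodic one. Its edges may cross the whole domain, so Theorem \ref{thm.main} does not apply. Some hypothesis is needed, because uniformly grey images are stationary. One black patch turns out to be enough.

\begin{theorem}\label{thm.per}
Let $N\ge1$. Let $\phi_0\ge0$ be $L$-Lipschitz on $\T\times[0,1]$, nonincreasing in $z$, and zero on $Z\times[0,1]$ for some nonempty open set $Z$. Then {\rm(\ref{main})} holds with
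\[
\omega(t)=CL(1+t)^{-1/(m+2)},\qquad C=C(\T,Z,\alpha).
\]
Corollary {\rm\ref{cor.main}} holds with $\T$ in place of the ball and with this rate.
\end{theorem}

\noindent{\sl Proof.} We may assume that $L=1/2$. Let $b(x)$ be smooth, with mean value $1$ and compact support $Z'\subset Z$. Solve $\Delta\eta_1=1-b$ on $\T$ with $\eta_1\ge0$, and put $\eta_2=\eta_1(x)+Mz^2$, where $2M\ge\max|D^2\eta_1|$. Write $\nu=(\nu_x,\nu_z)$. Since $1-\nu_z^2\ge|\nu_x|^2$, we have
\[
\Delta\eta_2-D^2\eta_2\,\nu\cdot\nu\ge\Delta\eta_1=1\qquad\text{for }x\notin Z'.
\]
Take $\eta=\eta_2/\max\eta_2$. Then there are $\gamma,\theta_0>0$ such that (\ref{hyp}) holds with $\theta=\theta_0k_*^2$ for every $k_*\in(0,1]$. Given $T$, we choose $k_*$ so that $k(T)=k_*$, that is,
\[
k_*^m\,(1+m\theta_0\gamma k_*^2T/4)=1 .
\]
Then $k_*\le C(1+T)^{-1/(m+2)}$, and Lemma \ref{lem.key} gives the bound for $\phi_z$. The rest is as before. \Fn

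\medskip

For $N=1$ this gives enhancement for non-monotone fronts, again up to countably many levels.

\section{\textsf{Optimality of the results}}\label{sect-opt}

We give two examples. The first shows that (\ref{main}) and Corollary \ref{cor.main}(iii) are sharp for $\alpha\ge1/2$. The second shows the same for $\alpha\le1/2$ and $N=2$. It also shows that exceptional levels occur for every $\alpha>0$.

\subsection{A straight edge}

\begin{theorem}\label{thm.flat}
For $N\ge2$ there are an admissible $\phi_0$ and $c>0$ such that $\phi(0,0,t)-\phi(0,1,t)\ge c(1+t)^{-1/2\alpha}$. Moreover, every solution at a level $1<\lambda<3$ has a grey set of measure at least $c(1+t)^{-1/2\alpha}$.
\end{theorem}

\noindent{\sl Proof.} Write $x=(x_1,y)$. Let
\[
\Pi(y,z)=\cos(\pi z)\prod_{i=2}^N\cos(\pi x_i)\quad\text{if }|y|_\infty\le\tfrac12,\qquad\Pi=0\quad\text{otherwise}.
\]
By uniqueness, the solution with datum $\frac12\Pi-x_1$ has the form $\tilde\phi=\rho(y,z,t)-x_1$, and $\rho(y,1-z,t)=-\rho(y,z,t)$. By Lemma \ref{lem.env}, $|\rho|\le1/2$, and $\rho=0$ for $|y|_\infty\ge1/2$. Hence $\rho$ vanishes on the boundary of the cube $\mathcal C=\{|y|_\infty<1/2,\ |z|<1/2\}$.

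In $\mathcal C$ we have $|\Delta\Pi|+|\Pi_i\Pi_j\Pi_{ij}|\le C\Pi$. For $0<\mu\le1/2$ and $\psi=\mu\Pi-x_1$, this gives $|F(D\psi,D^2\psi)|\le C_2\mu^{1+\beta}\Pi$. Let $\mu(t)$ solve $\mu'=-C_2\mu^{1+\beta}$ with $\mu(0)=1/2$. For $\delta>0$, the function $\mu(t)\Pi-x_1-\delta(1+t)$ is a strict classical subsolution over $\mathcal C$. It lies strictly below $\tilde\phi$ on the parabolic boundary, so it never touches $\tilde\phi$. Letting $\delta\to0$, we get $\rho\ge\mu(t)\Pi$ in $\mathcal C$, and $\mu(t)\ge c(1+t)^{-1/\beta}$.

The solution $2+\max\{-1,\min\{1,\tilde\phi\}\}$ is independent of $z$ and $t$ outside the box $\{|x_1|\le3/2,\ |y|_\infty\le1/2\}$. We multiply it by a nonnegative cutoff function of $x$ that equals $1$ near this box. The result is a solution $\phi$ with admissible datum. At a level $1<\lambda<3$, all points with $|x_1+\lambda-2|<\rho(y,0,t)$ are grey. Both statements follow. \Fn

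\subsection{A junction that stays grey}

\begin{theorem}\label{thm.enn}
Let $N=2$ and $\alpha>0$. There are an admissible $\phi_0$, a nonempty bounded open set $G$ and a function $U:G\to[3/8,5/8]$ with the following properties.

{\rm(i)} Every solution at level $1$ equals $U$ in $G$ for all $t\ge0$.

{\rm(ii)} There is $c>0$ such that, for every compact $K\subset G$ and all large $t$,
\[
\phi(x,0,t)\ge1+c/t,\qquad\phi(x,1,t)\le1-c/t\qquad(x\in K).
\]
In particular, $K$ is grey at time $t$ for all levels with $|\lambda-1|<c/t$.
\end{theorem}

The image consists of two white and two black sectors that meet in a grey saddle. The alternating arrangement of the sides resembles that of the minimal graphs of Jenkins and Serrin \cite{JS}.

\medskip

\noindent{\sl Proof.} (1) {\sl The image.} Identify $\re^2$ with $\mathbb C$. For $w=\varrho e^{i\vartheta}$ in the closed unit disc, put
\[
Y(w)=(x(w),z(w))=\Big(\frac18\Big(w-\frac{\bar w^3}3\Big),\ \frac12+\frac18\operatorname{Re}w^2\Big).
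\]
This is a conformal parametrization of a piece $\Sigma$ of Enneper's minimal surface. Its unit normal is
\[
n(w)=\frac{(-2\bar w,\ 1-|w|^2)}{1+|w|^2},
\]
which maps the closed disc diffeomorphically onto the closed upper hemisphere. The map $w\mapsto x(w)$ is injective, because $|w^3-w'^3|<3|w-w'|$ for distinct points of the closed disc. Its Jacobian is positive in the open disc. So $\Sigma$ is the graph of a function $U$ over the closure of a domain $G$. On $|w|=1$ we have
\begin{equation}\label{circle}
\pa_\vartheta x=\tfrac i4e^{-i\vartheta}\cos2\vartheta,\qquad\pa_\varrho z=\tfrac14\cos2\vartheta,\qquad x_1^2-x_2^2=\tfrac1{144}\cos^32\vartheta .
\end{equation}
Thus $\pa G$ is an astroid with its four cusps on the diagonals.

Let $E\subset\re^3$ be the interior of the set
\[
\{x\in\overline G,\ z\le U(x)\}\cup\{x\notin G,\ |x_1|\ge|x_2|\}.
\]
Its boundary consists of $\Sigma$ and of vertical walls. These rise from $\pa\Sigma$ where $\cos2\vartheta\ge0$, descend from $\pa\Sigma$ where $\cos2\vartheta\le0$, and stand over the four diagonal rays that leave the cusps. On each wall the outer normal equals the value of $n$ at the corresponding point of $\pa\Sigma$. So the outer normal is continuous on $\pa E$. It follows that, near each boundary point, $\chi_E$ is monotone in every direction transversal to the tangent plane, and that $\pa E$ is a $C^1$ surface. Likewise, the horizontal projection $E'$ of $E$ has a $C^1$ boundary. It is made of the rays and of the two arcs where $\cos2\vartheta\le0$, and its outer normal is $n$.

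Let $d$ be the signed distance to $\pa E$, positive in $E$. It is nonincreasing in $z$. We take the admissible datum
\[
\phi_0=\big(\min\{1+d,\ 2,\ 4-|x|\}\big)_+ .
\]

(2) {\sl Nearby surfaces.} We deform $\Sigma$ without changing its Gauss map. Put
\[
\Xi(n)=(1+n_z^2)\,n+2(1-n_z)\,e_z,\qquad Y_\delta=(x_\delta,z_\delta)=Y+\delta\,\Xi(n),
\]
where $e_z$ is the vertical unit vector and $\delta>0$ is small. With $\tau=e_z-n_zn$, the differential of $\Xi$ on the sphere is the endomorphism of $n^\perp$ given by
\[
M=(1+n_z^2)I-2\,\tau\otimes\tau,\qquad\tr M=4n_z^2 .
\]
Since $\Sigma$ is minimal and $dn$ is invertible, $dY=\mathcal R\,dn$ with $\mathcal R$ invertible and trace free. Then $dY_\delta=(\mathcal R+\delta M)\,dn$. Hence $Y_\delta$ is an immersion with the same normal $n$, and its mean curvature satisfies
\begin{equation}\label{Hd}
|H|=\frac{|\tr(\mathcal R+\delta M)|}{|\det(\mathcal R+\delta M)|}\le C_3\,\delta\,n_z^2 .
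\end{equation}
Moreover, $\Xi\cdot n=1+2n_z-n_z^2\ge1$. As $\pa E$ is $C^1$, we have $\dist(Y_\delta(w),E)\ge\delta/2$ for all $w$ when $\delta$ is small.

(3) {\sl The boundary of these surfaces.} For $|w|=1$ the vector $e_z$ is tangent, say $e_z=dY_\delta(\xi)$. By conformality and (\ref{circle}), the radial component of $\xi$ is $4\cos2\vartheta+O(\delta)$. So there is a constant $C_4$ such that $-e_z$ points strictly into the surface wherever $\cos2\vartheta>C_4\delta$.

We collect the remaining boundary points in the compact set
\[
\mathcal K=\{x_\delta(w):\ |w|=1,\ \cos2\vartheta\le C_4\delta\}.
\]
We claim that $\dist(\mathcal K,E')\ge\delta/2$. On the circle, $x_\delta=x+\delta n$. If $\cos2\vartheta\le0$, then $x(w)\in\pa E'$, and the claim holds because $\pa E'$ is $C^1$. Otherwise $w$ is within $O(\delta)$ of the parameter $w_*$ of a cusp. Then (\ref{circle}) gives $x_\delta(w)=x(w_*)+\delta n(w_*)+O(\delta^2)$, and the claim holds again.

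(4) {\sl The barrier.} Let $v=C_3\delta$. For $0\le t<1/(8v)$ we define, in the slab $0\le z\le1$,
\[
S_t=\{Y_\delta(w)+se_z:\ |w|\le1,\ s\ge vt\}\ \cup\ \big(\mathcal K\times[0,1]\big).
\]
The moving surface $Y_\delta+vte_z$ stays strictly inside the slab. We check that $S$ is a barrier.

At points with $s>vt$, and at points over $\mathcal K$, we use Lemma \ref{lem.crit}(a). At points with $s=vt$ and $|w|<1$ we use Lemma \ref{lem.crit}(b) with $e=e_z$, since $V=vn_z\ge n_z^\beta H$ by (\ref{Hd}).

There remain the points with $s=vt$, $|w|=1$ and $\cos2\vartheta>C_4\delta$. Let $\psi|_S$ have a local minimum at such a point. The vertical segment above the point gives $\psi_z\ge0$, and step (3) gives $\psi_z\le0$. Following the point in time gives $\psi_t+v\psi_z=0$. So Lemma \ref{lem.crit}(a) applies here too.

(5) {\sl Conclusion.} By steps (2) and (3), and the monotonicity of $\phi_0$ in $z$, we have $\phi_0\le1-\delta/2$ on $S_0$. Hence
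\[
\phi\le1-\delta/2\quad\text{on }S_t,\qquad0\le t<1/(8C_3\delta).
\]
For small $\delta$, the projection of $Y_\delta$ covers any given compact $K\subset G$. Taking $\delta=1/(16C_3t)$ gives the upper bound in (ii). Letting $\delta\to0$ with $t$ fixed gives $\phi<1$ for $x\in G$ and $z>U(x)$.

The isometry $(x_1,x_2,z)\mapsto(x_2,x_1,1-z)$ changes $d$ into $-d$. The cutoff in $\phi_0$ has no effect near $\overline G$. So the reflected barriers give the corresponding lower bounds, and both (i) and (ii) follow. \Fn

\section{\textsf{Asymptotic profile at a curved contour}}\label{sect-curv}

We finally justify what (\ref{formal}) suggests, for individual images. Let $N\ge2$, and let $A\subset\re^N$ be a bounded open set with smooth boundary. Assume that the sum $\kappa$ of the principal curvatures of $\pa A$ is positive, as it is for a ball, and put $\kappa_0=\min\kappa$. Let $r(x)$ be the signed distance to $\pa A$, positive outside $A$. For $x$ near $\pa A$, let $y=y(x)$ be the nearest boundary point.

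\begin{theorem}\label{thm.curv}
There is $\ve_0=\ve_0(A,\alpha)>0$ with the following property. Let $u_0$ be a continuous image such that $u_0=1$ on $\overline A$ and $u_0\le(1-\sqrt{r/\ve_0}\,)_+$ outside $A$. Then every solution $u$ with datum {\rm(\ref{given})} equals $1$ in $A$, and behaves as follows outside.

{\rm(i)} If $0<\alpha\le1/2$, then $u=0$ outside $\overline A$ for $t\ge2/\kappa_0$.

{\rm(ii)} If $\alpha>1/2$, put
\[
\ell(y,t)=(\beta-1)\,\beta^{-\beta/(\beta-1)}\,\big(\kappa(y)\,t\big)^{-1/(\beta-1)} .
\]
As $t\to\infty$, the solution vanishes for $r\ge(1+o(1))\,\ell$, and
\[
u(x,t)-\Big(1-\big(r/\ell(y,t)\big)^{1-1/\beta}\Big)_+\to0\qquad\text{uniformly for }0\le r\le\ve_0 .
\]
\end{theorem}

For the Beltrami flow the width is $1/(4\kappa t)$ and the profile is $1-2\sqrt{\kappa tr}$. By contrast, the straight front of \cite{B,BV} has width of order $t^{-1/2}$ and a symmetric profile.

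\medskip

\noindent{\sl Proof.} Put $s=1-z$. The assumptions imply that $\phi_0<1$ where $r>\ve_0s^2$. They also imply that $\phi_0>1$ on $\overline A\times[0,1]$, except where $r=s=0$. By Lemma \ref{lem.env}, $u=1$ in $A$.

(1) {\sl Thin layers.} Consider a hypersurface $r=\rho(y,s,t)$ with $\|\rho\|_{C^2}$ small, the norm being taken in $(y,s)$. Let $\Psi=r-\rho$ and $n=D\Psi/|D\Psi|$. Then $V=\rho_t/|D\Psi|$ and $n_z=\rho_s/|D\Psi|$. Also $|D\Psi|=1+O(\|\rho\|_{C^2})$ and $H=-\kappa(y)+O(\|\rho\|_{C^2})$. Hence $V-|n_z|^\beta H$ has the sign of
\[
\mathcal N[\rho]=\rho_t+(1+e)\,\kappa(y)|\rho_s|^\beta,\qquad\text{where }|e|\le C(A,\alpha)\|\rho\|_{C^2}.
\]
At the smooth boundary points, Lemma \ref{lem.crit}(b) therefore applies to $\{r\ge\rho\}$ if $\mathcal N[\rho]\ge0$, and to $\{r\le\rho\}$ if $\mathcal N[\rho]\le0$.

If $\rho_s>0$ at $s=1$, the reflected set $\{r\ge\rho\}$ has a re-entrant edge there. It is locally the union of two smooth space-time domains with different tangent planes. A minimum of $\psi$ on the edge thus forces $D\psi=0$ and $\psi_t=0$, and Lemma \ref{lem.crit}(a) applies.

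We fix $\ve_0\le1/2$ so small that $|e|\le1/2$ for the functions used in steps (2) and (3). To obtain strict inequalities for $\phi$, we shift each barrier by a small $\delta>0$ in the variable $r$ and then let $\delta\to0$.

(2) {\sl The case $\beta\le1$.} Let $\rho=\ve_0(s-\kappa_0t/2)_+^2$ for $t<2/\kappa_0$. Then $\rho_t=-\kappa_0\rho_s/2$ and $0\le\rho_s\le1$, so $\mathcal N[\rho]\ge0$. On $s=\kappa_0t/2$ the surface is $C^1$ with $n_z=V=0$. Hence $\{r\ge\delta+\rho\}$ is a barrier, and $\sup\phi_0<1$ on its initial slice. Letting $t\to2/\kappa_0$ and then $\delta\to0$, we find $\phi<1$ for $r>0$ at time $2/\kappa_0$. By Lemma \ref{lem.env}, this remains true afterwards.

(3) {\sl A first bound for $\beta>1$.} Let $\rho_0=\ve_0s^2$. It is stationary, it reflects smoothly at $s=0$, and $\mathcal N[\rho_0]\ge0$. So $\{r\ge\delta+\rho_0\}$ is a barrier. Next let
\[
\rho_1=\mu(t)(1+s),\qquad\mu'=-\kappa_0\mu^\beta/4,\quad\mu(0)=\ve_0 .
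\]
Then $\mathcal N[\rho_1]\ge0$. The set $\{r\ge\delta+\rho_1\}$ has a convex edge at $s=0$, but this edge lies in the interior of $\{r\ge\delta+\rho_0\}$. So the union of the two sets is a barrier. We conclude that $\phi<1$ for $r>\min\{\rho_0,\rho_1\}$. Note that $\rho_1\to0$ uniformly as $t\to\infty$.

(4) {\sl The sharp bounds.} Put $p=\beta/(\beta-1)$. Let $j(s)\ge0$ be smooth and nondecreasing, and let $\tau=t+\text{const}$. For $\rho=\ell(y,\tau)\,j(s)^p$, the choice of the constant in $\ell$ gives
\begin{equation}\label{ident}
\mathcal N[\rho]=\frac{\rho}{(\beta-1)\tau}\Big((1+e)(j')^\beta-1\Big).
\end{equation}
The function $j^p$ is $C^2$, because $p>1$ and $j'^2\le Cj$ near the zeros of the functions $j$ used below. So $e$ is as small as we wish when $\tau$ is large and $\delta$ is small. Fix a small $\ve>0$.

For the upper bound, take $j=(1+\ve)s+\ve$ and $\tau=t-t_1+T$, and call the resulting function $\rho_2$. By (\ref{ident}), $\mathcal N[\rho_2]\ge0$ for $t\ge t_1$ if $T$ is large. Having fixed $T$, we choose $t_1$ so large that $\rho_1\le\rho_2$ at time $t_1$. The argument of step (3), started at time $t_1$, gives $\phi<1$ for $r>\rho_2$ and $t\ge t_1$.

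For the lower bound, take $j$ with $0\le j'\le1-\ve$ and $j\ge s-4\ve$, such that $j=0$ on $[0,\ve]$ and $j$ is constant near $s=1$. Take $\tau=t+T$, and call the resulting function $\rho_3$. The reflected surface is $C^2$, and $\mathcal N[\rho_3]\le0$ if $T$ is large. By compactness, $\phi_0>1$ on a neighbourhood of $\{r\le0,\ s\ge\ve\}$. So for large $T$ we have $\phi_0>1$ on the initial slice of $\{r\le\rho_3-\delta\}$. Lemma \ref{lem.bar} gives $\phi>1$ for $r<\rho_3$.

As $t\to\infty$, we have $\ell(y,\tau)/\ell(y,t)\to1$ uniformly, and in both cases $|j(s)-s|\le4\ve$. Since $\ve$ is arbitrary, (ii) follows. \Fn

\section{\textsf{Discussion and conclusions}}

The free boundary mechanism of \cite{B,BV} does enhance general images, in any dimension and for every $\alpha>0$. The quantitative picture, however, differs from the one-dimensional one in several ways.

\noindent$\bullet$ {\sc Three rates.} A straight edge can keep the width $t^{-1/2\alpha}$ found in \cite{BV}. The curved edges of Section \ref{sect-curv} close faster, like $t^{-1/(2\alpha-1)}$ or in finite time. A junction can slow the process down to $1/t$. The uniform rate in Theorem \ref{thm.main} is the slowest of the three. Thus the one-dimensional law is a valid uniform bound in the plane exactly when $\alpha\ge1/2$.

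\noindent$\bullet$ {\sc The value $\alpha=0$.} The restriction $\alpha>0$ is natural. For $\alpha=0$ and $N\ge2$, comparison with the shrinking cylinder $|x|^2=R^2-2(N-1)t$ shows that every compactly supported image is erased in finite time. For $\alpha>0$, Lemma \ref{lem.env} gives
\[
\{\phi_0(\cdot,1)>\lambda\}\subset E_\lambda\subset\{\phi_0(\cdot,0)>\lambda\},
\]
so the final contour is confined to the initial transition zone.

\noindent$\bullet$ {\sc Stability.} By comparison, the map $\phi_0\mapsto\phi_\infty$ preserves order and is a contraction in the maximum norm. A perturbation of $f$ of size $\delta$ therefore changes the final image by no more than a change of threshold by $\delta$ does.

\noindent$\bullet$ {\sc Open questions.} We have not classified the limits at exceptional levels. The image in Theorem \ref{thm.enn} has jumps, and we do not know whether a continuous image can stay grey. For $\alpha<1/2$, optimality has been proved only in the plane, and only for the uniform and averaged estimates. We do not expect the exponent in Theorem \ref{thm.per} to be optimal. The regularity of the final contour, beyond what Corollary \ref{cor.main} provides, also remains to be studied.

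\end{document}
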